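# Five points suffice: a short proof of the finiteness principle for distance functions on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assouline proved that twelve-point samples detect whether a function is the distance from a point to a geodesic on a surface with Hölder continuous curvature. We give a short proof that uses only five-point samples, and we show that five is optimal.

## 1. Introduction

Fix $0<\alpha\le1$. Write $[f]$ for the $\alpha$-Hölder seminorm of $f$, and put $\|f\|=\sup|f|+[f]$. An *$H$-surface* is a complete surface with a $C^2$ Riemannian metric whose Gauss curvature $K$ and injectivity radius satisfy
$$|K|\le H,\qquad [K]\le H^{1+\alpha/2},\qquad \operatorname{inj}\ge\pi/\sqrt H .$$
This is a "$C^{2,\alpha}$ Riemannian surface with constant $H$" in the terminology of [1]. Let $I$ be a bounded open interval. A function $\rho:I\to(0,\infty)$ is *$H$-realizable on $S\subset I$* if some $H$-surface $M$ contains a point $p$ and a unit-speed geodesic $\gamma:I\to M$ with $d(p,\gamma(t))=\rho(t)$ for all $t\in S$.

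**Theorem.** *There are absolute constants $C_1,C_2>0$, independent of $\alpha$, with the following property. If $\rho:I\to(0,C_1]$ is $1$-realizable on every five-point subset of $I$, then it is $C_2$-realizable on $I$.*

Assouline [1, Theorem 1] proved this with twelve points in place of five; see also the thesis [2]. I know of no other proof. The optimal number is left open in [1], where it is observed to be at least four. Section 6, which is not needed for the Theorem, shows that it is five.

**What is simpler.** The proof in [1] compares the surface with an auxiliary one of constant curvature. It solves an extension problem on each dyadic annulus, using four cases, Whitney's extension theorem and a separate argument for two branches. It then glues the extensions and corrects the angular coordinate. Regularity of the metric comes from quantitative isothermal estimates and compactness, and the passage to a complete surface is deferred to [2].

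Here we work with $\rho^2/2$, for which the samples give *linear* inequalities on divided differences (§3). One cubic spline (§4) and one explicit formula (§5) then solve the extension problem at all scales at once. Regularity follows from the structure equations, and the injectivity radius bound from Gauss–Bonnet (§2).

Three ideas come from [1]: building the metric in polar coordinates, reading its logarithmic radial derivative off the geodesic equation, and splitting the data into radial and angular parts along a net (Case III there). Lemma 2 is a variant of [1, Theorem 2] with a different proof. No result of [1] or [2] is used.

**Classical tools.** Besides Gauss–Bonnet and elementary ODE theory, we use the following facts. The usual proofs of (A) and (B) apply to $C^2$ metrics, whose geodesic flow is $C^1$.

* **(A)** In geodesic polar coordinates within the injectivity radius, $g=dr^2+G^2d\theta^2$, where
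$$G_{rr}=-KG,\qquad G(0,\theta)=0,\qquad G_r(0,\theta)=1.\tag{1}$$
Away from the centre, $r$ is $C^2$ and $\operatorname{Hess}r=(G_r/G)(g-dr^2)$.
* **(B)** (Klingenberg; see [4, Ch. 13].) If a complete surface has $K\le H$ and $\operatorname{inj}(x)<\pi/\sqrt H$, then two minimizing geodesics from $x$ join to form a simple geodesic loop based at $x$.
* **(C)** (Korn–Lichtenstein; see [3].) A planar metric with locally Hölder coefficients has local $C^1$ isothermal charts.
* **(D)** (Weyl's lemma and [5, Lemmas 4.1, 4.2].) A continuous distributional solution of $\Delta a=f$ is $C^1$ if $f$ is locally bounded, and $C^2$ if $f$ is locally Hölder.
* **(E)** (McShane [6].) A real Hölder function on a subset of a metric space extends to the whole space with the same seminorm.

Throughout, $R=C_1$ is a sufficiently small absolute constant. The constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ depend on neither $R$ nor $\alpha$.

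## 2. Polar coordinates

Write $P=re^{i\theta}\in\mathbb C$. Hölder norms of functions of $P$ refer to the Euclidean distance. Given a Hölder function $K(P)$, let $G$ solve (1). Then $J_P(\lambda)=G(\lambda r,\theta)/r$ solves
$$J_P''=-|P|^2K(\lambda P)J_P,\qquad J_P(0)=0,\quad J_P'(0)=1 .$$
Integrating gives
$$G_r=1-r^2A,\qquad G/r=1-r^2B,\tag{2}$$
where
$$A(P)=\int_0^1K(\lambda P)J_P(\lambda)\,d\lambda,\qquad B(P)=\int_0^1(1-\lambda)K(\lambda P)J_P(\lambda)\,d\lambda .$$
By Gronwall's inequality, $J_P$ depends in a locally Lipschitz way on the coefficient of its equation, in the uniform norm. Hence $A$ and $B$ are locally Hölder, and they depend continuously on $K$ under locally uniform convergence. They are smooth when $K$ is.

Where $G>0$, define $u$ by $G_r/G=1/r+ru$. The equation $G_{rr}=-KG$ becomes
$$-K=3u+ru_r+r^2u^2.\tag{3}$$

**Lemma 1.** *In polar coordinates on a $1$-surface, on the disc $r\le1/2$,*
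$$r/2\le G\le2r,\qquad \|u\|+\|ru_r\|\lesssim1,\qquad |ru_r|\lesssim r^\alpha .$$

*Proof.* Sturm comparison gives $\sin r\le G\le\sinh r$. So the exponential map is $2$-Lipschitz on the disc, and $\|K\|\lesssim1$ as a function of $P$. Hence $\|A\|+\|B\|\lesssim1$. By (2), $u=(B-A)/(1-r^2B)$, so $\|u\|\lesssim1$ and $u(0)=-K(0)/3$. By (3), $ru_r$ has norm $O(1)$ and vanishes at $0$. ∎

**Lemma 2.** *Let $K:\mathbb C\to\mathbb R$ be Hölder, with $K=0$ for $r\ge2R$ and $R^2\sup|K|<1/8$. Let $G$ solve (1). For a suitable smooth structure, $g=dr^2+G^2d\theta^2$ makes the plane a $(1+2\|K\|)$-surface, on which $(r,\theta)$ are geodesic polar coordinates and $d(0,P)=r$.*

*Proof.* Along a ray, as long as $|G|\le2r$ we have $|G_r-1|\le4R^2\sup|K|<1/2$. By continuity, $r/2\le G\le2r$ everywhere. Thus $g$ is $2$-bi-Lipschitz to the Euclidean metric, and so is complete. Rays from $0$ are minimizing because $g\ge dr^2$.

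*Regularity.* Consider the forms
$$\eta=e^{i\theta}(dr+iG\,d\theta)=dP-iPB\,r^2d\theta,\qquad \beta=(G_r-1)\,d\theta=-A\,r^2d\theta .$$
Since $r^2d\theta$ is smooth, they are locally Hölder on the whole plane, and so is $g=|\eta|^2$. For smooth $K$, differentiation gives
$$d\eta=-i\beta\wedge\eta,\qquad d\beta=-K\operatorname{vol}_g .$$
Pullback of smooth forms by a $C^1$ map commutes with $d$ in the sense of distributions. Approximating $K$ uniformly by smooth functions, we see that both identities hold distributionally in every $C^1$ chart.

By (C), take positively oriented isothermal charts $\zeta$. Their transition maps are holomorphic, so they define a smooth structure. Locally $\eta=e^w d\zeta$ and $\beta=\bar\psi\,d\zeta+\psi\,d\bar\zeta$, with $w,\psi$ continuous. Thus $g=e^{2a}|d\zeta|^2$, where $a=\operatorname{Re}w$. The two identities read
$$\partial_{\bar\zeta}e^w=-i\psi e^w,\qquad 4\operatorname{Im}\partial_\zeta\psi=-Ke^{2a}.$$
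Mollifying $e^w$ and taking logarithms, we get $\partial_{\bar\zeta}w=-i\psi$ from the first. Therefore
$$\Delta a=4\operatorname{Re}\partial_\zeta\partial_{\bar\zeta}w=-Ke^{2a}.$$
Applying (D) twice gives $a\in C^2$. So $g$ is a $C^2$ metric with curvature $K$. The Hölder seminorm of $K$ with respect to $g$ is at most $2[K]$.

*Injectivity radius.* A simple geodesic loop would bound a disc with at most one corner. By Gauss–Bonnet, this disc would have total curvature at least $\pi$. But $\int|K|\operatorname{vol}_g\le8\pi R^2\sup|K|<\pi$. Now apply (B). ∎

For a $1$-Lipschitz function $\rho$ with $\rho^2\in C^2$, we use the notation
$$q=\rho^2/2,\qquad \mu=\sqrt{2q-q'^2}=\rho\sqrt{1-\rho'^2},\qquad\text{so that}\qquad(\mu^2)'=2q'(1-q'').\tag{4}$$
If $\rho=r\circ\gamma$ for a unit-speed $C^2$ curve $\gamma$ avoiding the centre, then (A) gives
$$q''=1+\mu^2\,u(\gamma)+\rho\,\langle\nabla r,\nabla_{\gamma'}\gamma'\rangle .\tag{5}$$
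Geodesics therefore satisfy $q''=1+\mu^2u(\gamma)$. This includes geodesics through the centre, for which $q''=1$ and $\mu=0$.

Equations (3) and (5) suggest the plan. We extend $v=(q''-1)/\mu^2$ from a curve to a function $u$ such that $u$ and $ru_r$ are Hölder.

## 3. What the samples say

Write $f[T]$ for the divided difference of $f$ on a finite set $T$; in particular $f[s,t]=(f(t)-f(s))/(t-s)$. The next lemma is classical (compare [7]).

**Lemma 3.** *Let $f$ be continuous on an open interval, and let $\omega$ be continuous and nondecreasing with $\omega(0)=0$. If $f\in C^2$ and $f''$ has modulus of continuity $\omega$, then*
$$|f[T]|\le\omega(d)/d\quad\text{for every four-point set $T$, where $d=\operatorname{diam}T$.}$$
*Conversely, this inequality implies that $f\in C^2$ and that $f''$ has modulus of continuity $6\omega$.*

*Proof.* For $s,t\in T$ we have $f[T\setminus\{s\}]-f[T\setminus\{t\}]=(t-s)f[T]$. For the first claim, take $s,t$ to be the extreme points of $T$. A second divided difference is a value of $f''/2$ between its points, so the claim follows.

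For the converse, exchanging one point at a time gives $|f[X]-f[Y]|\le3\omega(\operatorname{diam}(X\cup Y))$ for all triples $X,Y$. So $2f[t-\varepsilon,t,t+\varepsilon]$ converges locally uniformly as $\varepsilon\to0$, to a function with modulus $6\omega$. It also converges to $f''$ as a distribution. ∎

Now let $\rho$ satisfy the hypothesis of the Theorem. For each five-point set $S$ fix a realization. Denote its geodesic by $\gamma_S$ and its distance function by $\rho_S$, and define $q_S,\mu_S$ by (4).

Geodesics of length less than $\pi$ on a $1$-surface are minimizing. So $s,t\in I$ and $|s-t|<\pi$ imply $|s-t|\le\rho(s)+\rho(t)\le2R$. Hence $|I|\le2R$ and $\rho_S\le3R$. Also, $\rho$ is $1$-Lipschitz. Put
$$m=\sup_S\,\sup_I\mu_S\le3R .$$
Let $v_S=u\circ\gamma_S$, with $u$ taken from the realization for $S$. By Lemma 1 and (5), $\|v_S\|\lesssim1$ and $q_S''-1=\mu_S^2v_S$. By (4), $|(\mu_S^2)'|\lesssim m^2$. Hence $\|q_S''-1\|\lesssim m^2$.

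Since $q[T]=q_S[T]$ for $T\subset S$, Lemma 3 gives $q\in C^2$ and $[q'']\lesssim m^2$. By Rolle's theorem, $q-q_S$ and its first two derivatives each vanish somewhere. Therefore
$$\|q''-1\|\lesssim m^2,\qquad |q-q_S|+|q'-q_S'|\lesssim Rm^2.\tag{6}$$
If $m=0$, then $\rho=\rho_S$ and the Theorem holds. Assume from now on that $m>0$.

By (4) and (6), $\mu^2-\mu_S^2=O(Rm^2)$ for every $S$, and $\mu^2$ varies by $O(Rm^2)$ on $I$. The definition of $m$ now yields
$$\mu=m(1+O(R)),\qquad\text{and hence}\qquad m\le2\rho,\qquad\rho_S\sim\rho .\tag{7}$$

Call an interval $L\subset I$ *short* if $0<|L|\le\rho_L:=\inf_L\rho$. On such an interval $\rho\sim\rho_L$. Put
$$e_L(d)=\frac{|L|^\alpha}{\rho_L}+\Big(\frac m{\rho_L}\Big)^{\alpha}d^{\alpha-1}.$$
Note that $e_L(d)$ is nonincreasing and $d\,e_L(d)$ is increasing. Call $f:I\to\mathbb R$ *tame* if $\|f\|\lesssim1$ and every short $L$ has a *slope* $b$ satisfying
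$$|b|\lesssim\rho_L^{\alpha-1},\qquad |f[s,t]-b|\lesssim e_L(|t-s|)\quad\text{for all distinct }s,t\in L.\tag{8}$$
By continuity, it is enough to check this for open $L$.

**Lemma 4.** *The function $v=(q''-1)/\mu^2$ is tame.*

*Proof.* **(a) Each $v_S$ is tame.** Write $\gamma_S=\rho_Se^{i\phi}$. On a short interval $L$, unit speed gives $|\phi'|=\mu_S/(\rho_SG)\lesssim m/\rho_L^2$. Pass from $\gamma_S(s)$ to $\gamma_S(t)$ first along a ray and then along a circle. By Lemma 1,
$$v_S(t)-v_S(s)=\int_s^t(ru_r)\big(\rho_S(\tau)e^{i\phi(s)}\big)\,\frac{\rho_S'(\tau)}{\rho_S(\tau)}\,d\tau+O\Big(\big(m|t-s|/\rho_L\big)^\alpha\Big).$$
As $s,\tau$ range over $L$, the point $\rho_S(\tau)e^{i\phi(s)}$ ranges over a set of diameter $O(|L|)$. So the first factor of the integrand is $O(\rho_L^\alpha)$ and has oscillation $O(|L|^\alpha)$. The second factor equals $q_S'/(2q_S)$, which is $O(\rho_L^{-1})$ and has derivative $O(\rho_L^{-2})$. Thus the integrand is $O(\rho_L^{\alpha-1})$ and has oscillation $O(|L|^\alpha/\rho_L)$. Any one of its values is a slope.

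**(b) If $f$ is tame and $\sup|k|+\|k'\|\lesssim1$, then $kf$ is tame.** Clearly $\|kf\|\lesssim1$. Let $b$ be a slope of $f$ on $L$, and fix $c\in L$. Since $|L|\le\rho_L\le1$,
$$(kf)[s,t]=k(s)f[s,t]+f(t)k[s,t]=k(c)b+f(c)k'(c)+O\big(e_L(|t-s|)\big),$$
and $|k(c)b+f(c)k'(c)|\lesssim\rho_L^{\alpha-1}$.

By (4), $\|(\mu_S^2)'\|+\|(\mu^2)'\|\lesssim m^2$. So (b) applies to $k=\mu_S^2/m^2$ and, by (7), to $k=m^2/\mu^2$. Put
$$F_S=(q_S-t^2/2)/m^2,\qquad F=(q-t^2/2)/m^2 .$$
Then $F_S''=(\mu_S^2/m^2)v_S$ is tame, and $v=(m^2/\mu^2)F''$. It remains to treat $F''$.

**(c) $F''$ is tame.** By (6), $\|F''\|\lesssim1$. Fix an open short $L$, and let $b_S$ be a slope of $F_S''$ on $L$. Apply Lemma 3 to $F_S-b_St^3/6$. Since $F=F_S$ on $S$, we get
$$|6F[T]-b_S|\lesssim e_L(\operatorname{diam}T)\quad\text{for all four-point sets }T\subset S\cap L .$$
If two four-point sets $T,T'\subset L$ share three points, we can take $S=T\cup T'$. If both have diameter at least $d/2$, it follows that $|F[T]-F[T']|\lesssim e_L(d)$.

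Fix a four-point set $T_0\subset L$ of diameter at least $|L|/2$, and let $b=b_{S_0}$ for some $S_0\supset T_0$. Let $T\subset L$ be any four-point set, of diameter $d$. We can turn $T$ into $T_0$ by at most four exchanges of one point: first bring in the extreme points of $T_0$ while keeping those of $T$, then bring in the rest of $T_0$. Every set along the way has diameter at least $d/2$. Hence $|6F[T]-b|\lesssim e_L(d)$. The converse part of Lemma 3, applied to $F-bt^3/6$, gives (8) for $F''$. ∎

## 4. Splitting the data

By (6) and (7), $q,q',q''$ and $v$ extend continuously to the closure of $I$, with the same estimates. From now on $I$ denotes this closure. Translate the parameter so that $q'(t)=t$ at one point of $I$. Since $|q'|\le\rho$, (6) and (7) give
$$q''=1+O(R),\qquad \mu=m(1+O(R)),\qquad |q'(t)-t|\lesssim m,\qquad |t|+m\lesssim\rho(t).\tag{9}$$
Let $\hat I$ be the convex hull of $I\cup\{0\}$.

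**Lemma 5.** *We can write $v=y+z$ on $I$, where:*

1. *$y\in C^1(\hat I)$ and $\|y\|+\|ty'\|\lesssim1$.*
2. *$|z|\lesssim m^\alpha$, and $z$ vanishes at finitely many nodes that cut $I$ into short intervals, called cells. For $s,t$ in one cell,*
$$|z(t)-z(s)|\lesssim\big(m|t-s|/\rho(t)\big)^\alpha.$$

*Proof.* Define the nodes by
$$t_0=\min I,\qquad t_{j+1}=t_j+\delta_j,\qquad \delta_j=\tfrac1{10}\rho_j^{1-\alpha}m^\alpha,\qquad\rho_j=\rho(t_j).$$
We have $m/20\le\delta_j\le\rho_j/5$. Stop at the last node $t_n<\max I$. The cells are $L_j=[t_j,t_j+\delta_j]\cap I$ for $0\le j\le n$.

Since $\rho$ is $1$-Lipschitz, consecutive $\rho_j$ are comparable, as are consecutive $\delta_j$, and $L_{j-1}\cup L_j$ is short (put $L_{-1}=\emptyset$). Let $b_j$ be a slope of $v$ on this union. The mesh was chosen so that
$$(m/\rho_j)^\alpha\delta_j^{\alpha-1}=10\,\delta_j^\alpha/\rho_j.\tag{10}$$
Thus (8) becomes
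$$|b_j|\lesssim\rho_j^{\alpha-1},\qquad |v[s,t]-b_j|\lesssim(m/\rho_j)^\alpha|t-s|^{\alpha-1}\quad\text{on }L_{j-1}\cup L_j.\tag{11}$$
Let $y$ be the $C^1$ function with $y(t_j)=v(t_j)$ and $y'(t_j)=b_j$ that is cubic between consecutive nodes and affine beyond the extreme nodes. Put $z=v-y$.

*Estimates on a cell.* For $j<n$, (10) and (11) give
$$|b_j-v[t_j,t_{j+1}]|+|b_{j+1}-v[t_j,t_{j+1}]|\lesssim\delta_j^\alpha/\rho_j.\tag{12}$$
So $y$ minus its chord on $L_j$ is a cubic that vanishes at both ends and has derivative $O(\delta_j^\alpha/\rho_j)$ there. Consequently
$$|y''|\lesssim\delta_j^{\alpha-1}/\rho_j,\qquad |y'-b_j|\lesssim\delta_j^\alpha/\rho_j\qquad\text{on }L_j.$$
These bounds are trivial for $j=n$. The second one, with (10) and (11), gives $|z[s,t]|\lesssim(m/\rho_j)^\alpha|t-s|^{\alpha-1}$ on $L_j$. Since $z(t_j)=0$, assertion 2 follows.

The same bounds and $|t|\lesssim\rho_j$ give $|y'|+|(ty')'|\lesssim\delta_j^{\alpha-1}$ on $L_j$. Hence $[y]+[ty']\lesssim1$ on each cell. This also holds on the interval $\hat I\setminus I$: for $j=0$ or $j=n$, its length is $O(\rho_j)$ and $y'=b_j=O(\rho_j^{\alpha-1})$ on it.

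*Estimates between nodes.* Let $j<k$, $L=[t_j,t_k]$ and $D=|L|$. Since $y=v$ at the nodes, $|y(t_j)-y(t_k)|\lesssim D^\alpha$. We claim that also $|t_jb_j-t_kb_k|\lesssim D^\alpha$.

If $L$ is not short, then $\rho_j,\rho_k\le2D$ and each term is $O(D^\alpha)$. If $L$ is short, (8) and (10) show that $v[t_j,t_{j+1}]$ and $v[t_{k-1},t_k]$ differ by $O(D^\alpha/\rho_L)$. By (12), so do $b_j$ and $b_k$. Therefore
$$|t_jb_j-t_kb_k|\le|t_j|\,|b_j-b_k|+D|b_k|\lesssim D^\alpha .$$

Every subinterval of $\hat I$ splits into at most four pieces, each of which lies in a cell, lies in $\hat I\setminus I$, or joins two nodes. So $[y]+[ty']\lesssim1$ on $\hat I$. Both functions are $O(1)$ at $t_0$, which proves assertion 1. ∎

## 5. Construction of the surface

This section uses only $\rho\le R$, (9), and the conclusion of Lemma 5. For $t\in I$ and $0\le r\le\rho(t)$, put $\lambda=r/\rho(t)$ and define
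$$\boxed{\,u(r,t)=y(\lambda t)+\lambda z(t).\,}$$
Then $u(\rho(t),t)=v(t)$ and $ru_r=\lambda t\,y'(\lambda t)+\lambda z(t)$. Define $G$, and a $C^1$ function $\phi$ on $I$, by
$$G(r,t)=r\exp\int_0^r s\,u(s,t)\,ds,\qquad \phi'(t)=\frac{\mu(t)}{\rho(t)\,G(\rho(t),t)} .$$
Since $u$ is bounded, $G=r(1+O(R))$. By (9) and $\rho^2=\mu^2+q'^2$,
$$\phi'=(1+O(R))\,\frac m{\rho^2}=(1+O(R))\,\big(\arctan(q'/m)\big)'.$$
So $\phi$ is strictly increasing, and its total increase is at most $3\pi/2$. We may therefore regard $u$, $ru_r$ and $G$ as functions of $P=re^{i\phi(t)}$ on the set
$$\Omega=\{re^{i\phi(t)}:t\in I,\ 0\le r\le\rho(t)\}.$$
Their values at $r=0$ do not depend on $t$.

**Claim.** $\|u\|+\|ru_r\|\lesssim1$ on $\Omega$.

*Proof.* Take two points of $\Omega$ at Euclidean distance $D$, with parameters $(r,t,\lambda)$ and $(\tilde r,\tilde t,\tilde\lambda)$. Their angles differ by at most $3\pi/2$, so
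$$|r-\tilde r|+(r+\tilde r)\,|\phi(t)-\phi(\tilde t)|\lesssim D.\tag{13}$$
By (9), the functions $t/\rho$ and $m/\rho$ are bounded. Their derivatives are
$$\frac{\mu^2+q'(q'-t)}{\rho^3}\qquad\text{and}\qquad-\frac{m\rho'}{\rho^2},$$
and both are $O(m/\rho^2)=O(\phi')$. By (13), $\lambda t=r\,t/\rho$ and $\lambda m=r\,m/\rho$ are $O(1)$-Lipschitz on $\Omega$. Hence $y(\lambda t)$ and $\lambda t\,y'(\lambda t)$ have norm $O(1)$.

It remains to treat the bounded function $\lambda z(t)$. If $s$ lies between $t$ and $\tilde t$ and in the same cell as $t$, then $\lambda\le\lambda^\alpha$ and (13) give
$$\lambda|z(t)-z(s)|\lesssim\big(\lambda m|t-s|/\rho(t)\big)^\alpha\lesssim\big(r|\phi(t)-\phi(s)|\big)^\alpha\lesssim D^\alpha .$$
If there is a node between $t$ and $\tilde t$, take $s$ to be the one nearest to $t$. This gives $|\lambda z(t)|\lesssim D^\alpha$, and symmetrically $|\tilde\lambda z(\tilde t)|\lesssim D^\alpha$. Otherwise take $s=\tilde t$ and add the estimate
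$$|\lambda-\tilde\lambda|\,|z(\tilde t)|\lesssim|\lambda m-\tilde\lambda m|^\alpha\lesssim D^\alpha.\qquad∎$$

By construction $G_r/G=1/r+ru$. So $G$ solves (1) on $\Omega$ with $K=-(3u+ru_r+r^2u^2)$, and the Claim gives $\|K\|\lesssim1$. Extend $K$ to $\mathbb C$ by (E), and multiply it by $\min\{1,(2-r/R)_+\}$, which equals $1$ on $\Omega$. The result vanishes for $r\ge2R$ and satisfies $\sup|K|\lesssim1$ and $[K]\lesssim1/R$.

For $R$ small, Lemma 2 produces a $C_2$-surface with $C_2=O(1/R)$, an absolute constant. By uniqueness in (1), its coefficient $G$ agrees with ours on $\Omega$.

The curve $\gamma=\rho e^{i\phi}$ satisfies $d(0,\gamma(t))=\rho(t)$. Let $e_1=\nabla r$, and let $e_2$ be its rotation by $\pi/2$. These fields are $C^1$ away from $0$. By the definition of $\phi$,
$$\gamma'=\rho'e_1+(\mu/\rho)\,e_2 .$$
So $\gamma$ is $C^2$ and has unit speed. Since $u(\gamma)=v=(q''-1)/\mu^2$, equation (5) shows that $\nabla_{\gamma'}\gamma'$ is orthogonal to $e_1$. It is also orthogonal to $\gamma'$, and these two vectors are independent because $\mu>0$. Hence $\gamma$ is a geodesic. This proves the Theorem. ∎

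## 6. Four points do not suffice

**Proposition.** *For every $\alpha\in(0,1]$, the Theorem is false with four points in place of five, even if the constants may depend on $\alpha$.*

*Proof.* Let $0<m\le c$ with $c$ small, and let $I=(c/2,3c/2)$. For a function $f$, define $\rho_f$ by $\rho_f^2=t^2+m^2+2m^2f$. The associated functions $\mu$ and $v$ are given by
$$\mu_f^2=m^2\,(1+2f-2tf'-m^2f'^2),\qquad v_f=\frac{f''}{1+2f-2tf'-m^2f'^2}.$$
Take $f(t)=|t-c|^3$. Its divided differences of order at most three are $O(1)$. By Newton's formula, the cubic $Q$ that interpolates $f$ at any four points of $I$ has coefficients $O(1)$.

For small $c$, the function $\rho_Q\le2c$ therefore satisfies (9), and $v_Q$ and its first two derivatives are $O(1)$ on $[0,2c]$. Section 5 applies to $\rho_Q$ with $y=v_Q$ and $z=0$. Thus $\rho_f$ is $C$-realizable on every four-point set, with $C$ absolute.

Multiplying lengths by $\ell$ turns an $H$-surface into an $H/\ell^2$-surface. A four-point theorem would therefore give an $H$ such that $\rho_f$ is $H$-realizable on $I$ for all small $c$ and all $m\le c$. Fix such a $c$ with $2c\sqrt H\le1/2$. Apply the rescaled Lemma 1 and step (a) of Lemma 4 to this realization, with $L=[c-h,c+h]$ and $h\le c/4$. They give
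$$v_f[c,c+h]-v_f[c-h,c]\le C(H,c)\,\big(h^\alpha+m^\alpha h^{\alpha-1}\big).$$
The left side is at least $6$, because $v_f(c)=0$ and $v_f(t)\ge3|t-c|$. Letting $m\to0$ and then $h\to0$ gives a contradiction. ∎
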